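# Nambu–Goto and Schild p-Branes Beyond the Saddle Point: Localization of the Quantum World-Volume

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Euclidean Nambu–Goto and Schild path integrals for a p-brane, $p\ge2$, on a periodic lattice, keeping every mode of the embedding. We prove that they converge, with bounded free energy per cell, if and only if the target dimension satisfies $D\ge p+2$. For discretizations with cubic symmetry, we prove throughout this range that the size of the brane stays bounded as its volume grows. Its Hausdorff dimension is thus infinite, in contrast with the values $p+2$ and $2(p+1)$ proposed from reduced models. If $D\ge2p+1$, or for every $D\ge p+2$ with a suitable discretization, the two-point function is comparable to that of a massless free field. In those cases the variance of the Plücker coordinates of a region is bounded by its boundary, so these coordinates do not diffuse in areal time.

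## I. INTRODUCTION

One of the oldest lessons of the sum over histories is that a quantum history looks very different from a classical one. The path of a particle has Hausdorff dimension two [1]. Once strings and branes are proposed as constituents of matter, and perhaps of spacetime, the same geometric question arises for their histories.

Ansoldi, Aurilia and Spallucci [2,3] approached it through the Schild action and Eguchi's areal time [4]. They related the Schild and Nambu–Goto integrals at the saddle point and described the string by its projected areas, or Plücker coordinates, which spread like the position of a free particle. This gave $D_H=3$ for strings and the conjecture $D_H=p+2$ for p-branes. The p-brane propagator was later obtained in a quenched minisuperspace approximation [5]. Kawana [6] recently found values between $2$ and $2(p+1)$ in a Born–Oppenheimer approximation. Each of these calculations retains a few collective variables.

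More is known about strings. Their Schild and Nambu–Goto integrals have been related beyond the saddle point by Yoneya and by Asano [7]. Simulations and large-$D$ calculations indicate that a triangulated string has logarithmic mean square size [8]. Ambjørn, Durhuus and Fröhlich showed, however, that thin spikes can make area-weighted integrals diverge [9]. For $p\ge2$ we know of no earlier proof that the regularized integral converges, nor of any bound on the size of the brane. Localization theorems for non-convex interfaces [10,11] concern scalar fields with potentials on single edges. They do not cover a volume action, which vanishes on configurations with arbitrarily large gradients.

Our objective is to answer these questions for the full lattice integral. Section II defines the model. Section III finds its exact range of convergence (Theorem 1), by means of an inequality for a single simplex which is the main new ingredient. Section IV represents each coordinate as a free field in a random medium and controls that medium. Section V determines the size of the brane (Theorem 2), its correlations, and the fluctuations of its Plücker coordinates (Theorem 3).

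## II. THE REGULARIZED WORLD-VOLUME

### A. The actions

Set $n=p+1\ge3$. The parameter manifold is the torus $\mathbb T=(\mathbb Z/L\mathbb Z)^n$, with $V=L^n$ vertices and $V$ cubic cells $c$. A history is a map $x:\mathbb T\to\mathbb R^D$, and $\nabla_ex$ is its difference along a nearest-neighbour edge $e$. The measure $dx$ is Lebesgue measure for all vertices but one, which is held at the origin. Since our integrands are translation invariant, it does not matter which one.

A *simplex* $t$ is a set of $n+1$ corners of a given cell. If their images are $y_0,\dots,y_n$, then
$$\tau_t=|(y_1-y_0)\wedge\dots\wedge(y_n-y_0)|$$
is $n!$ times the embedded volume. We consider
$$S=\sum_cS_c,\qquad S_c=\sum_{t\subset c}(w_t\tau_t)^\gamma,\qquad Z=\int dx\,e^{-S},\tag{1}$$
where $0<\gamma\le2$ and the weights $w_t\ge0$ are the same in every cell. The Nambu–Goto action is $\gamma=1$ and the Schild action is $\gamma=2$.

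A *path simplex* consists of the vertices of a path of $n$ edges joining two opposite corners of a cell. The $n!$ path simplices with given endpoints form a *standard triangulation* of the cell, and there are $2^{n-1}$ such triangulations. We call the action

i) *admissible* if $w_t>0$ on one standard triangulation;

ii) *cubic* if, in addition, the weights are invariant under the symmetries of the cube;

iii) *complete* if it is cubic and $w_t>0$ for every simplex.

The usual triangulated action is admissible. Its average over the $2^{n-1}$ standard triangulations is cubic. If $x$ is affine on $c$, then in every case $S_c$ is a fixed multiple of the $\gamma$-th power of the volume of $x(c)$. For a given $\gamma$, all three therefore discretize the same continuum action.

Throughout, $L$ is sufficiently large. Constants $C$ and the threshold for $L$ may depend on $n$, $D$, the action and the exponents in use. The constants never depend on $L$. We write $[r]=\max(r,1/r)$.

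### B. The exact Schild representation

There is a probability measure $\rho$ on $(0,\infty)$ such that
$$e^{-(w\tau)^\gamma}=\int\rho(ds)\,e^{-sw^2\tau^2}.\tag{2}$$
For $\gamma=2$ it is the point mass at $1$. Otherwise it is the one-sided stable law of index $\gamma/2$, for which $\int s^\beta\rho(ds)<\infty$ whenever $\beta<\gamma/2$ [12]. For $\gamma=1$, the substitution $s=1/4N$ gives
$$e^{-w\tau}=\int_0^\infty\frac{dN}{\sqrt{\pi N}}\exp\Big(-N-\frac{w^2\tau^2}{4N}\Big).$$
This is the reparametrized Schild weight of Ref. [2] with the lapse $N$ integrated exactly, as is done for strings in Ref. [7].

We introduce one variable $s_t$ for each simplex with $w_t>0$, and write $\langle\cdot\rangle$ for the joint expectation over $x$ and $s$. By the Cauchy–Schwarz inequality,
$$\int\rho(ds)\,f(s)\,e^{-sw^2\tau^2}\le\|f\|_{L^2(\rho)}\,e^{-(w\tau)^\gamma/2}.\tag{3}$$

## III. CONVERGENCE OF THE SUM OVER HISTORIES

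### A. One simplex

Let $D\ge n+1$. The weight of a single simplex cannot be integrated over any one of its vertices. We shall nevertheless bound it by the geometric mean of $n+1$ functions, each integrable over a different vertex.

Let $y_0,\dots,y_n$ be affinely independent, as they are almost everywhere. Let $h_j$ be the distance from $y_j$ to the affine hull of the other vertices, and put $h=\min_jh_j$ and $H=\prod_jh_j$. In any ordering of the vertices, $\tau$ is the product of the distances from each vertex after the first to the hull of its predecessors. Hence the product of any $n$ heights is at most $\tau$. Starting the ordering with a longest edge, of length $d_t$, gives one more bound. Thus
$$H\le\tau h,\qquad h^n\le\tau,\qquad h_jh^{n-1}\le\tau,\qquad d_th^{n-1}\le\tau.\tag{4}$$

Decompose $y_j$ as
$$y_j=\sum_{l\ne j}\beta_{jl}y_l+z_j,\qquad\sum_{l\ne j}\beta_{jl}=1,$$
where $z_j$ is normal to the opposite face, so that $|z_j|=h_j$. Solving this relation for $y_l$ shows that $|\beta_{jl}|\le h_j/h_l$. Since the $\beta_{jl}$ sum to one, some $l\neq j$ has $h_l\le nh_j$. Consequently, for each $j$ there is an index $m\ne j$ with $h_m\le nh$.

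With the other vertices fixed, $A_j=\tau/h_j$ is constant and
$$dy_j=A_j\,d^{n-1}\beta\;d^{D-n+1}z_j,$$
where any $n-1$ of the $\beta_{jl}$ may serve as coordinates. For $0<\varepsilon<1$, the function $g(r)=r^{-1}[r]^{-\varepsilon}$ is decreasing and integrable on $(0,\infty)$. Define
$$\mathcal K_j=\frac{g(h_j)}{A_jh_j^{D-n}}\sum_{m\ne j}\ \prod_{l\ne j,m}g(|\beta_{jl}|),$$
and set $\mathcal K_j=0$ on degenerate simplices. Then
$$\int\mathcal K_j\,dy_j\le C\tag{5}$$
uniformly in the other vertices.

For a lower bound, keep only a term with $h_m\le nh$ and use $g(|\beta_{jl}|)\ge g(h_j/h_l)$. With $M=\max_l[h_l]$, this gives
$$\mathcal K_j\ge\frac{h_j}{\tau}\,h_j^{-(D-n+1)}M^{-2n\varepsilon}\prod_{l\ne j,m}\frac{h_l}{h_j}\ \ge\ \frac{H\,h_j^{-D}}{n\tau h}\,M^{-2n\varepsilon}.$$
Taking the geometric mean,
$$\prod_{j=0}^n\mathcal K_j^{1/(n+1)}\ge\frac{H^{1-D/(n+1)}}{n\tau h}\,M^{-2n\varepsilon}\ge\frac1n(\tau h)^{-D/(n+1)}M^{-2n\varepsilon}.$$
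The last step uses $H\le\tau h$, and this is where $D\ge n+1$ is needed.

Put $\zeta=\max(1,1/h)$ and $\tau_+=\max(1,\tau)$. By (4), $M\le\tau_+\zeta^{n-1}$ and $(\tau h)^{-1}\ge\zeta\tau_+^{-2}$. Therefore
$$\prod_j\mathcal K_j^{1/(n+1)}\ge\frac1n\,\zeta^{D/(n+1)-2n(n-1)\varepsilon}\;\tau_+^{-2D/(n+1)-2n\varepsilon}.\tag{6}$$
Thin simplices thus come with a power to spare, and we use it to control lengths.

Let $d_c$ be the diameter of the image of the corners of $c$. Define $\ell_t=d_c$ if the action is complete, and $\ell_t=d_t$ otherwise. We claim that, whenever $w_t>0$,
$$1+\ell_t\le C(1+S_c)^{1/\gamma}\zeta^{n-1}.\tag{7}$$
For $\ell_t=d_t$ this follows from (4).

For the complete case, note that every affine subspace of dimension less than $n$ is at distance at least $h/(n+1)$ from some $y_j$. Indeed, the projections of the $y_j$ onto it satisfy an affine relation. Normalizing its largest coefficient to one bounds the corresponding height by the sum of the $n+1$ distances. Now start with two corners at distance $d_c$ and add $n-1$ such vertices in turn. The resulting simplex of $c$ has $\tau\ge d_c\,(h/(n+1))^{n-1}$, and its weight is positive. This proves (7).

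Combine (6) and (7) with $\varepsilon$ small, and absorb the powers of $1+S_c$ into an exponential. For every $b>0$ we obtain
$$e^{-bS_c}(1+\ell_t)^\kappa\le C\prod_{j=0}^n\mathcal K_j^{1/(n+1)},\qquad0<\kappa<\kappa_*:=\frac D{n^2-1}.\tag{8}$$

### B. From one simplex to the torus

Let $\mathcal P$ be the set of path simplices of a cell with $w_t>0$, and let $\nu=|\mathcal P|$. The vertices will be integrated one at a time, after cutting the torus open along a seam.

Fix $t=\{a_0,\dots,a_n\}\in\mathcal P$, an index $j$, and $r\in\mathbb Z/L\mathbb Z$. Let $I_r$ be the set of vertices with no coordinate equal to $r$. The cells $v+\{0,1\}^n$, $v\in I_r$, form a box which we identify with a box in $\mathbb Z^n$. The complement of $I_r+a_j$ is a union of $n$ coordinate hyperplanes and is connected. Choose a spanning tree of it, and set
$$F_{t,j,r}=\prod_{v\in I_r}\mathcal K_j\big(x|_{t+v}\big)\prod_{e\in\text{tree}}(1+|\nabla_ex|)^{-D-1}.$$

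Choose a linear function $\lambda$ whose maximum on $t$ is attained only at $a_j$, and pin a vertex of the tree. Integrate the variables $x(v+a_j)$ in decreasing order of $\lambda(v+a_j)$. When its turn comes, each variable occurs in exactly one remaining factor, so (5) applies. The tree edges are integrated last. Hence $\int F_{t,j,r}\,dx\le C^V$.

By Hölder's inequality, the same bound holds for the geometric mean $\bar F$ of these functions over $t$, $j$ and $r$. Each $v$ belongs to $I_r$ for a fraction at least $1-n/L$ of the values of $r$, and this fraction does not depend on $j$. For given $t$ and $j$, an edge belongs to the tree for at most $n$ values of $r$. Applying (8) with an exponent $\kappa'\in(\kappa,\kappa_*)$ therefore gives
$$\bar F\ge C^{-V}e^{-bS}\prod_c\prod_{t\in\mathcal P}(1+\ell_t)^{\kappa'(1-n/L)/\nu}\prod_e(1+|\nabla_ex|)^{-(D+1)n/L}.$$
A path simplex has one lattice edge in each direction. So $\prod_e(1+|\nabla_ex|)\le\prod_c(1+\ell_t)^n$ for any fixed $t\in\mathcal P$, and for large $L$ the last product is absorbed by $\kappa'-\kappa$. We conclude that
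$$\int dx\,e^{-bS}\prod_c\prod_{t\in\mathcal P}(1+\ell_t)^{\kappa/\nu}\le C^V\qquad(b>0,\ 0<\kappa<\kappa_*).\tag{9}$$

Restricting all vertices to the unit ball gives $Z\ge C^{-V}$. For $D<n$ the action vanishes identically. For $D=n$, the target-space map $\operatorname{diag}(2,\frac12,1,\dots,1)$ preserves $e^{-S}dx$ while doubling $x^1$, which is impossible for a finite measure with a density. Finally, $S$ is homogeneous of degree $n\gamma$, which fixes its mean. We have established the following.

**Theorem 1.** *Let $p\ge2$ and let the action be admissible. If $D\le p+1$, then $Z=\infty$. If $D\ge p+2$, then for all large $L$*
$$C^{-V}\le Z\le C^V,\qquad\langle S\rangle=\frac{D(V-1)}{n\gamma}.$$

In particular, the mean embedded volume of the Nambu–Goto brane is proportional to $V-1$.

### C. What remains of the spikes

Two applications of the spike construction of Ref. [9] show that some care is unavoidable.

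i) *The triangulation matters.* Triangulate each cell along the diagonal from its all-even corner to its all-odd corner, with $L$ even. This choice is not the same in every cell. Each simplex has exactly one vertex with $\lfloor n/2\rfloor$ odd coordinates, and there are $V'\ge V/n$ such vertices. Place them in a ball of radius $R$, and place all other vertices in a ball of radius $R^{-1/p}$. The action stays bounded as $R\to\infty$, while the measure of these configurations grows as $R^{D(nV'-V+1)/p}$. So $Z=\infty$ for every $D$.

ii) *High moments diverge.* In the model (1), move one vertex to distance about $R$, confine the $3^n-1$ surrounding vertices to a ball of radius $R^{-1/p}$, and keep the rest bounded. At fixed $L$ this has probability at least a constant times $R^{D-(3^n-2)D/p}$. Bounds on the size can therefore hold only for a limited range of moments.

## IV. EACH COORDINATE AS A FREE FIELD IN A RANDOM MEDIUM

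From now on the action is cubic, $D\ge p+2$, and $L$ is even. Define
$$\alpha=\frac{(2^p+1)D}{p(p+2)}\ \text{ for a complete action},\qquad\alpha=\frac Dp\ \text{ otherwise}.\tag{10}$$
We always have $\alpha>n/(n-1)$. Moreover, $\alpha>2$ if $D\ge2p+1$, and $\alpha\ge5/2$ for every complete action.

### A. Reflections and edge lengths

Two parallel lattice hyperplanes at distance $L/2$ divide the cells into mirror halves. Pin a vertex on these hyperplanes and condition on the values of $x$ there. The two halves are then independent and, after reflection, identically distributed. The measure is thus reflection positive.

We use the chessboard estimate [13] in the following form. Let $F_c\ge0$ be the same function in every cell, depending on the differences of $x$ and on the $s_t$ in $c$, and invariant under the symmetries of the cube. Then for any set $\mathcal C$ of cells,
$$\Big\langle\prod_{c\in\mathcal C}F_c\Big\rangle\le\Big\langle\prod_{\text{all }c}F_c\Big\rangle^{|\mathcal C|/V}.\tag{11}$$
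Together with (9) and $Z\ge C^{-V}$, this gives
$$\Big\langle\prod_{c\in\mathcal C}\prod_{t\in\mathcal P}(1+\ell_t)^{\kappa/\nu}\Big\rangle\le C^{|\mathcal C|}.\tag{12}$$

A long edge forces several simplices to be long. Given $t=\{a_0,\dots,a_n\}\in\mathcal P$, write the endpoints of $e$ as $v+a_j$ and $v+a_l$. Consider the chains of translates $t+v+o$ with the following offsets $o$:

- the single offset $0$;
- the pair $a_j-a_m,\ a_l-a_m$, for each $m\ne j,l$;
- the sequence $a_j-a_l,\ a_m-a_l,\ a_m-a_j,\ a_l-a_j$, for one fixed $m\ne j,l$.

Each of these $n+1$ chains joins the endpoints of $e$, and consecutive simplices in a chain share a vertex. All the offsets are distinct, by affine independence. Along each chain, $1+|\nabla_ex|\le\prod(1+d_t)$. Multiplying over the chains and over $t\in\mathcal P$, we find from (12) that the moment of order $(n+1)\kappa$ is bounded. Note that $(n+1)\kappa_*=D/p$.

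For a complete action, (12) controls $\prod_c(1+d_c)^\kappa$. The edge lies in $2^p$ cells, and its endpoints are also joined by a bounded chain of other cells passing around these. This bounds the moment of order $(2^p+1)\kappa$. In both cases,
$$\langle|\nabla_ex|^q\rangle\le C\qquad(0<q<\alpha).\tag{13}$$

### B. The medium

Write $\phi=x^1$ and $\omega=(x^2,\dots,x^D;s)$. For a simplex $t$, let $\xi_t$ be the vector of differences of $\phi$ along $n$ edges spanning $t$. Let $G_t$ be the Gram matrix of the same edges in the remaining $D-1$ coordinates. Then
$$\tau_t^2=\det(G_t+\xi_t\xi_t^{T})=\det G_t+\xi_t\cdot\operatorname{adj}(G_t)\,\xi_t.$$
The Schild weight is therefore Gaussian in each coordinate separately. Given $\omega$, the field $\phi$ has density proportional to $e^{-Q(\phi)}$, where
$$Q=\sum_cQ_c,\qquad Q_c(\phi)=\sum_{t\subset c}s_tw_t^2\;\xi_t\cdot\operatorname{adj}(G_t)\,\xi_t.$$
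Since $D-1\ge n$, the $G_t$ are almost surely invertible, and $Q$ vanishes only on constants. Any $\omega$-dependent linear functional $\mathcal L$ that vanishes on constants is conditionally a centred Gaussian, with variance
$$\operatorname{Var}(\mathcal L\,|\,\omega)=\sup_\psi\frac{\mathcal L(\psi)^2}{2Q(\psi)}=\sup_\psi\big(2\mathcal L(\psi)-2Q(\psi)\big).\tag{14}$$
Representing a non-convex gradient field as a Gaussian field in a random medium follows Biskup and Kotecký, and Biskup and Spohn [10]. Here the other coordinates of the brane are part of the medium.

Let $\|\nabla\psi\|_c^2$ be the sum of $(\nabla_e\psi)^2$ over the edges of $c$. Let $d_c'$ be the diameter of the cell in the coordinates $x^2,\dots,x^D$. Define $\Lambda_c$ as the least number, at least $1+d_c'$, such that
$$\Lambda_c^{-1}\|\nabla\psi\|_c^2\le Q_c(\psi)\le\Lambda_c\|\nabla\psi\|_c^2\quad\text{for all }\psi.$$
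It depends only on $\omega$. The eigenvalues of $\operatorname{adj}G_t$ lie between $\det G_t/(Cd_c^2)$ and $Cd_c^{2n-2}$, and the path simplices contain all edges of $c$. With $U_t=\max(1,1/\det G_t)$, it follows that
$$\Lambda_c\le C(1+d_c)^{2n}\prod_{t\subset c}[s_t]\prod_{t\in\mathcal P}U_t.\tag{15}$$

To bound a small power of this quantity we use two integrals:
$$\int dx\,e^{-S/2}\prod_c(1+d_c)^{\kappa/\nu}\le C^V,\tag{16}$$
$$\int dx\prod_e(1+|\nabla_ex|)^{-D-1}\prod_c\prod_{t\in\mathcal P}U_t^{\delta_0}\le C^V,\qquad\delta_0=\frac1{2^{n+2}\nu}.\tag{17}$$
The first follows from (9), because any two corners of a cell lie in a common path simplex.

For the second, divide the path simplices into $2^n\nu$ classes, according to their position in the cell and the parities of the cell's coordinates. By Hölder's inequality it suffices to treat one class, with exponent $1/4$. Its simplices are vertex-disjoint, so their paths extend to a spanning tree of $\mathbb T$. Drop the factors of the other edges and use the tree edge vectors as variables. The integral then factorizes.

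Each factor is finite. Indeed, $(\det G_t)^{1/2}$ is a product of $n$ successive distances to proper subspaces of $\mathbb R^{D-1}$. The power $-1/2$ of such a distance is integrable against $(1+|y|)^{-D-1}d^Dy$, uniformly in the subspace. This proves (17).

Now insert (15) into $\langle\prod_c\Lambda_c^\delta\rangle$ and integrate out $s$ using (3), with $\delta<\gamma/4$. For small $\delta$, the remaining integrand is at most $C^V$ times the integrand of (16) to the power $1-\eta$, times that of (17) to the power $\eta$, where $\eta=\delta/\delta_0$. It suffices that
$$2n\delta+n(D+1)\eta\le(1-\eta)\kappa/\nu.$$
Hölder's inequality and (11) then give the first of the bounds
$$\Big\langle\prod_{c\in\mathcal C}\Lambda_c^\delta\Big\rangle\le C^{|\mathcal C|},\qquad\langle s_t^{-1}\rangle\le C.\tag{18}$$
The second follows from (3), (9) and (11), applied to $F_c=\sum_ts_t^{-1}$.

### C. Good shells

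The exponent $\delta$ is small, but it can be amplified by selecting the best of several shells.

Fix an integer $J$. Let $B_j(v)=v+[-j,j]^n$, and let the $j$-th shell around $v$ consist of the cells in $B_{j+1}(v)$ that are not in $B_j(v)$. Among $j=1,\dots,J$, let $j(v)$ be the first index that minimizes the largest $\Lambda_c$ on the shell. Call this minimum $\Lambda_v^*$. The shells are disjoint, so $(\Lambda_v^*)^J\le\prod_{c\subset B_{J+1}(v)}\Lambda_c$. By (18),
$$\langle(\Lambda_v^*)^{J\delta}\rangle\le C.\tag{19}$$
Thus any prescribed moment of $\Lambda_v^*$ is bounded once $J$ is large enough. The choice of $J$ does not depend on $L$.

Let $e$ be an edge starting at $v$, and set $R_e=\operatorname{Var}(\nabla_e\phi\,|\,\omega)$. Given any $\psi$, subtract its value at a boundary vertex of $B_{j(v)}(v)$, and set the result to zero outside this box. Call the new function $\psi'$.

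The energy $Q_c$ is unchanged inside the box and vanishes beyond the chosen shell. That shell is connected and of bounded size, so on each of its cells
$$Q_c(\psi')\le C\Lambda_v^*\sum_{c'\in\text{shell}}\|\nabla\psi\|_{c'}^2\le C(\Lambda_v^*)^2\sum_{c'\in\text{shell}}Q_{c'}(\psi).$$
By (14), $(\nabla_e\psi)^2=(\nabla_e\psi')^2\le2R_eQ(\psi')$. Hence
$$(\nabla_e\psi)^2\le r_e\sum_{c\subset B_{J+1}(v)}Q_c(\psi),\qquad r_e=C(\Lambda_v^*)^2R_e.\tag{20}$$

Conditional Gaussianity makes $\langle R_e^{q/2}\rangle$ a constant multiple of $\langle|\nabla_e\phi|^q\rangle$. So for any $q<\alpha$, the bounds (13) and (19) with Hölder's inequality give $\langle r_e^{q/2}\rangle\le C$, for $J$ large enough.

Each cell lies in a bounded number of the boxes in (20). For deterministic coefficients $\theta_e$, the Cauchy–Schwarz inequality and (14) therefore yield
$$\operatorname{Var}\Big(\sum_e\theta_e\nabla_e\phi\,\Big|\,\omega\Big)\le C\sum_e\theta_e^2r_e.$$
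Take the moment of order $q/2$, using subadditivity if $q\le2$ and Minkowski's inequality if $q>2$. The result is
$$\Big\langle\Big|\sum_e\theta_e\nabla_e\phi\Big|^q\Big\rangle^{1/q}\le C\,\|\theta\|_{\ell^{\min(q,2)}}\qquad(0<q<\alpha).\tag{21}$$

## V. THE GEOMETRY OF THE QUANTUM WORLD-VOLUME

### A. Size and Hausdorff dimension

Let $\bar x=V^{-1}\sum_vx(v)$. Measure the size of the brane by
$$\mathcal R_q=\langle|x(v)-\bar x|^q\rangle^{1/q},$$
which is independent of $v$. As in Ref. [8], $D_H$ is defined by $\mathcal R_q\sim V^{1/D_H}$, and it is infinite if the size grows more slowly than every power of $V$.

Connect the single vertex $v$ to the whole torus by a sequence of boxes. At stage $i$, enlarge the sides one at a time from $2^i$ to $\min(2^{i+1},L)$. Summation by parts along the enlarged direction writes the difference of the averages of $\phi$ over two consecutive boxes as $\sum_e\theta_e\nabla_e\phi$. Here $|\theta_e|\le2^{-i(n-1)}$, and at most $C2^{in}$ edges contribute.

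The $\ell^{q'}$ norm of these coefficients is at most $C2^{i(n/q'-n+1)}$. This is summable over $i$ when $q'>n/(n-1)$. Both $2$ and $\alpha$ exceed $n/(n-1)$, so (21) bounds $\mathcal R_q$ for all $q$ slightly below $\alpha$, and hence for all smaller $q$.

For a lower bound, call a vertex *good* if every cell containing it has $\Lambda_c\le M_0$. By (18), we can fix $M_0$ so that each vertex is good with probability at least $1/2$. Taking $\psi$ in (14) to be the indicator of $v$ shows that $\operatorname{Var}(\phi(v)-\bar\phi\,|\,\omega)\ge C^{-1}$ whenever $v$ is good. This proves the central result.

**Theorem 2.** *Let $p\ge2$ and $D\ge p+2$, and let the action be cubic, with $\alpha$ given by (10). For every $0<q<\alpha$ and all large even $L$,*
$$C^{-1}\le\mathcal R_q\le C.$$
*Hence $D_H=\infty$.*

The mean distance $\mathcal R_1$ is always covered. The mean square size is covered if $D\ge2p+1$, which includes the bosonic membrane and five-brane in eleven dimensions. For a complete action it is covered in every $D\ge p+2$.

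### B. Massless correlations

Assume from now on that $\alpha>2$. Let $\Delta$ be the lattice Laplacian, let $\sum_vf(v)=0$, and write $(f,\phi)=\sum_vf(v)\phi(v)$. Taking $\theta=\nabla(-\Delta)^{-1}f$ and $q=2$ in (21) gives
$$\langle(f,\phi)^2\rangle\le C\,(f,(-\Delta)^{-1}f).$$

For the reverse inequality we need trial functions that vary only where the medium is under control. Let $\eta_v$ be the indicator of $B_{j(v)}(v)$, and define
$$(\Pi f)(u)=\frac{\sum_vf(v)\,\eta_v(u)}{\sum_v\eta_v(u)}.$$
This is an average of $f$ over vertices within distance $J$ of $u$, in the maximum norm. It is constant on every cell that lies in none of the chosen shells.

On the remaining cells, $\Lambda_c\le\bar\Lambda_c$, where $\bar\Lambda_c$ is the largest $\Lambda_v^*$ with $c\subset B_{J+1}(v)$. By (19), $\langle Q(\Pi f)\rangle\le C\|\nabla f\|_2^2$. By translation invariance, $\langle\Pi f\rangle$ is the convolution of $f$ with a probability kernel of range $J$.

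The covariance is diagonal in Fourier space, so it suffices to take $f(v)=\cos(k\cdot v)$ with $k\ne0$. Let $\hat k^2=\sum_i4\sin^2(k_i/2)$, with $k_i\in(-\pi,\pi]$.

If $|k|\le1/(J\sqrt n)$, then $\langle(f,\Pi f)\rangle\ge\|f\|_2^2/2$. Inserting $\psi=\lambda\Pi f$ in (14) gives
$$\langle(f,\phi)^2\rangle\ge\sup_\lambda\,(\lambda-C\lambda^2\hat k^2)\,\|f\|_2^2\ge\frac{\|f\|_2^2}{C\hat k^2}.$$
For the other momenta, take $\psi=\lambda f$ on good vertices and $\psi=0$ elsewhere. Then $Q(\psi)\le C\lambda^2\|f\|_2^2$, and (14) gives $\langle(f,\phi)^2\rangle\ge C^{-1}\|f\|_2^2$. This suffices, because $\hat k^2$ is now bounded away from zero.

### C. Plücker coordinates

Extend $x$ piecewise linearly over one standard triangulation, the same in every cell. For a union of cells $B$, set
$$\sigma(B)=\int_Bdx^1\wedge\dots\wedge dx^n.$$
This is a Plücker coordinate of the boundary of $B$. The other components have the same law by rotation invariance. Let $|\partial B|$ be the number of $p$-dimensional faces in the boundary.

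Given $\omega$, $\sigma(B)$ is a linear functional of $\phi$, so (14) applies. Apply $\Pi$ to the indicator of the vertices of $B$, and let $\chi$ be the piecewise linear extension of the result. Put $y=x^2-\bar x^2$ and $\Omega=dx^3\wedge\dots\wedge dx^n$. By Stokes' theorem on the torus, the value of the functional on $\psi$ is
$$\int(1_B-\chi)\,d\psi\wedge dx^2\wedge\Omega+\int y\,d\chi\wedge d\psi\wedge\Omega.$$
Both integrands are supported on the set $\mathcal N$ of cells within distance $J+2$ of $\partial B$, and $|\mathcal N|\le C|\partial B|$.

The quantity $\xi_t\cdot\operatorname{adj}(G_t)\xi_t$ is the sum of the squares of all $n\times n$ minors that involve the first coordinate. Hence a cell contributes at most $C\big(\sum_ts_t^{-1}\big)^{1/2}Q_c(\psi)^{1/2}$ to the first integral.

The second integral receives contributions only from cells in chosen shells, where $d_c'\le\Lambda_c\le\bar\Lambda_c$. Each such cell contributes at most $C\max_c|y|\,\bar\Lambda_c^{\,n}\,Q_c(\psi)^{1/2}$. Therefore
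$$\operatorname{Var}(\sigma(B)\,|\,\omega)\le C\sum_{c\in\mathcal N}\Big(\sum_{t\subset c}s_t^{-1}+\bar\Lambda_c^{\,2n}\max_cy^2\Big).$$
Each summand has bounded expectation. This follows from (18), from Theorem 2 with $2<q<\alpha$, and from (19) with $J$ large. Together with Section V B, this establishes our last result.

**Theorem 3.** *Let $p\ge2$. Suppose that the action is cubic and $D\ge2p+1$, or that it is complete and $D\ge p+2$. Then for all large even $L$:*

i) *for every nonzero lattice momentum $k$ and every $\mu$,*
$$\frac1{C\hat k^2}\le\frac1V\Big\langle\Big|\sum_ve^{-ik\cdot v}x^\mu(v)\Big|^2\Big\rangle\le\frac C{\hat k^2};$$

ii) *for every union of cells $B$,*
$$\langle\sigma(B)^2\rangle\le C\,|\partial B|.$$

### D. Comparison with loop quantum mechanics

The Euclidean form of the Gaussian kernel of Refs. [2,5] gives the Plücker coordinates a variance proportional to the areal time. On the lattice, that time is proportional to the number of cells $|B|$. This free spreading underlies the value $D_H=p+2$.

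Theorem 3 shows that it does not occur in the full measure. For a cubic region, the variance is at most $C|B|^{p/(p+1)}$. For the slab between two time slices, it is at most $CL^p$, however thick the slab. The wave-packet calculation of Ref. [3] remains a statement about the reduced variables, with its own resolution-dependent notion of dimension. Its extension to p-branes does not describe the world-volumes generated by the actions of Theorem 3.

The contrast is sharpest in the Schild theory at fixed total areal time $A$. Each cell then has lapse $A/V$, which rescales $x$ by $(A/V)^{1/2n}$. Under the hypotheses of Theorem 3, and for regions with $|\partial B|\le CL^p$,
$$\mathcal R_2\asymp(A/V)^{1/(2p+2)},\qquad\langle\sigma(B)^2\rangle\le CA/L.$$
The power of $A$ in the size corresponds to the value $2(p+1)$ of Ref. [6], as dimensional analysis requires. Its coefficient vanishes when the cutoff is removed.

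We close by stating the limits of these results. They concern the Euclidean bosonic brane on a fixed torus, with the flat measure on vertex positions. Theorem 1 includes a single standard triangulation, whereas Theorems 2 and 3 use cubic symmetry through (11). We have not shown that $\alpha$ is optimal, nor that the rescaled embedding converges to a free field. Within this setting, every codimension in which the path integral exists gives a brane whose volume can grow without bound while its size stays finite.
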